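\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\frc}{\mathfrak{C}}

\begin{document}

\title[Factor loadings of affine realizations]{The factor loadings of affine realizations for the HJMM equation}
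\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions occur as factor loadings of arbitrage-free term structure models with a finite dimensional affine realization. They are exactly the components of solutions of polynomial differential equations on the half-line. Each of them occurs in a model which fits every initial curve, has a non-explosive elliptic state process, and has discounted bond prices which are true martingales. Hence a fixed number of factors suffices to approximate any continuous loading uniformly. The power laws $(1+x)^{-p}$ with $p>2$ are loadings, but no affine state process on a canonical state space produces them.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

This article determines the maturity profiles that are possible in an arbitrage-free interest rate model with finitely many linear factors. We consider the Heath-Jarrow-Morton-Musiela (HJMM) equation
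\begin{align}\label{HJMM}
\left\{
\begin{array}{rcl}
dr_t & = & \big( \frac{d}{dx} r_t + \alpha_{\rm HJM}(r_t) \big) dt + \sigma(r_t) dW_t \medskip
\\ r_0 & = & h_0
\end{array}
\right.
\end{align}
of \cite{HJM, Musiela}. Here $r_t(x)$ is the forward rate for time to maturity $x$, $W$ is an $\bbr^n$-valued Wiener process under a martingale measure, and
\begin{align*}
\alpha_{\rm HJM}(h) = \sum_{k=1}^n \sigma_k(h) \int_0^{\bullet} \sigma_k(h)(x) \, dx.
\end{align*}
An \emph{affine realization} is a representation
\begin{align}\label{real-intro}
r_t = \psi(t) + \sum_{i=1}^d X_t^i \lambda_i
\end{align}
with a deterministic curve $\psi$, fixed functions $\lambda_1,\ldots,\lambda_d$ and a state process $X$. Bond prices are then exponential-affine in $X$. Once all deterministic directions of $X$ have been absorbed into $\psi$, we call the elements of $V = \langle \lambda_1,\ldots,\lambda_d \rangle$ \emph{loadings}. The process $X$ is not required to be affine.

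Which families of curves are compatible with absence of arbitrage is the consistency problem of Bj\"ork and Christensen \cite{Bj-Ch}; see also \cite{fillnm}. A deterministic volatility has a finite dimensional realization if and only if it is quasi-exponential, that is, solves a linear differential equation with constant coefficients \cite{Bj-Go, Bj-Sv}. For state dependent volatilities, Filipovi\'c and Teichmann \cite{FT, FT-royal} showed under structural assumptions that generic finite dimensional realizations have the form (\ref{real-intro}). So it remains to find the possible spaces $V$. It is known that the primitives $\Lambda_i$ of the $\lambda_i$ must solve a system of Riccati equations; see \cite{Duffie-Kan} and \cite[Sec.~5]{Tappe-Wiener}.

Further progress has relied on affine state processes. If the functions $\Lambda_i$ and $\Lambda_i \Lambda_j$, $i \leq j$, are linearly independent, then $X$ has affine coefficients; see \cite{Duffie-Kan} and \cite[Prop.~9.3]{Filipovic}. Tappe \cite{Tappe} generalized this criterion and characterized the realizations whose state processes are affine and admissible on a canonical state space $\bbr_+^m \times \bbr^{d-m}$. Linear relations among the $\Lambda_i$ and $\Lambda_i \Lambda_j$ do occur, in the models of \cite{Ritchken} and in models with unspanned stochastic volatility \cite{CDG, FLS}. In these examples, however, the loadings are still quasi-exponential or come from the Riccati equations of an affine process. To our knowledge, it has been open which other loadings a globally defined model can have.

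We answer this question. A function on $\bbr_+$ is called \emph{Noetherian} if it is a component of a solution $u : \bbr_+ \to \bbr^m$ of a system $u' = P(u)$ with a polynomial vector field $P$. Our main result (Theorem~\ref{thm-main}) is that
\begin{center}
\emph{a continuous function is a loading if and only if it is Noetherian.}
\end{center}
Necessity holds for arbitrary continuous semimartingale factors on an arbitrarily short time interval, and it is a variant of the known Riccati argument. The new part is sufficiency, which needs no condition on the vector field or on the growth of the solution. The model that we construct has a smooth volatility, exists for all times and all initial curves, and has a uniformly elliptic state process. Its discounted bond prices are true martingales. We also obtain the following results:
\begin{itemize}
\item There is an absolute constant $d_0$ such that any $k$ continuous functions can be approximated, uniformly on $\bbr_+$ and to any accuracy, by loadings of such a model with at most $k d_0$ factors; see Theorem~\ref{thm-universal}. Thus, even with a bound on the number of factors, absence of arbitrage excludes no shape of a loading in a robust way.

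\item There is an analogous characterization within the Hilbert spaces of forward curves used in \cite{fillnm, Tappe}; see Theorem~\ref{thm-Hilbert}.

\item For $p > 2$ the power law $(1+x)^{-p}$ is a loading, but it belongs to no realization with affine and admissible state processes in the sense of \cite{Tappe}, whatever the dimension; see Theorem~\ref{thm-power}. Asking for affine state processes therefore restricts the forward curves themselves.
\end{itemize}

Let us indicate the difficulty and the method. Suppose that the primitives of the loadings are polynomials in $u$. The operator $d/dx$ raises their degree, and the excess must be cancelled by the HJM drift, whose primitive is a sum of squares. Up to a stopping time this is easy. In general, however, the squares leave a remainder which enters the drift of $X$ at a superlinear rate. We have to prevent explosion under the martingale measure and, in order to get true martingales, under all forward measures as well.

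To this end we adjoin the function $q = \sqrt{M - |u|^2}$, where $M > |u|^2$. The curve $(u,q)$ lies on a sphere of radius $\sqrt{M}$, and this makes the remainder linear. The derivative of $q$ brings in negative powers of $q$. We control the corresponding factors by additional noise, whose cross terms create mean reversion under all forward measures at once. Finally, the powers of $M$ have to be realized beforehand, although $u$ may grow arbitrarily fast. We build a suitable $M$ from two Liouville-type numbers, using an idea which goes back to Vijayaraghavan's counterexample to a conjecture of Borel \cite{BBV}.

Section~\ref{sec-loadings} contains the definitions and the necessary condition. Section~\ref{sec-schemes} reduces the construction of a model to an algebraic identity and a Lyapunov estimate, and Section~\ref{sec-extension} provides two ways of enlarging a model. The main results are proved in Section~\ref{sec-main} and transferred to Hilbert spaces in Section~\ref{sec-Hilbert}. Section~\ref{sec-examples} gives examples and the comparison with affine state processes. The majorant is constructed in Appendix~\ref{app-majorant}.

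\section{Affine models and their loadings}\label{sec-loadings}

We begin by fixing the notions used in the main result. All processes are defined on a filtered probability space satisfying the usual conditions, whose measure $\bbp$ is the martingale measure. The space $C(\bbr_+)$ carries the topology of locally uniform convergence, $S_t h = h(t + \bullet)$ denotes the shift, and a prime denotes differentiation in the maturity variable. The discounted bond prices of a forward curve process $r$ are
\begin{align*}
Z(t,T) = \exp \bigg( - \int_0^t r_s(0) \, ds - \int_0^{T-t} r_t(x) \, dx \bigg), \quad t \leq T.
\end{align*}
A continuous adapted $C(\bbr_+)$-valued process $r$ is a solution of (\ref{HJMM}) if for all $t \leq T$ we have
\begin{align}\label{mild}
r_t(T-t) = h_0(T) + \int_0^t \alpha_{\rm HJM}(r_s)(T-s) \, ds + \int_0^t \sigma(r_s)(T-s) \, dW_s.
\end{align}

\begin{definition}
Let $V \subset C(\bbr_+)$ be a finite dimensional subspace and let $\delta > 0$. An \emph{affine model generated by $V$} is a process $r_t = \psi(t) + X_t$, $t \in [0,\delta]$, where $\psi : [0,\delta] \to C(\bbr_+)$ is continuous and deterministic and $X$ is a continuous $V$-valued semimartingale.
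\begin{enumerate}
\item The model is \emph{arbitrage-free} if $Z(\bullet,T)$ is a local martingale on $[0,T \wedge \delta]$ for every $T > 0$.

\item It is \emph{minimal} if there is no linear functional $\eta \neq 0$ on $V$ such that $\eta(X_t)$ is almost surely constant for each $t$.
\end{enumerate}
A function is a \emph{loading} if it belongs to a space which generates a minimal arbitrage-free affine model.
\end{definition}

This notion is deliberately weak. For the converse direction we use a strong one.

\begin{definition}\label{def-regular}
A subspace $V \subset C^{\infty}(\bbr_+)$ of dimension $d \in \bbn$ \emph{generates a regular realization} if there are a continuous linear projection $\Pi : C(\bbr_+) \to V$, a curve $h_* \in C^{\infty}(\bbr_+)$ and smooth mappings $\tilde{\beta} : V \to V$ and $\tilde{\sigma} : V \to V^d$ with the following properties:
\begin{enumerate}
\item The covariance $\sum_k \tilde{\sigma}_k \otimes \tilde{\sigma}_k$ is uniformly positive definite on $V$.

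\item For every $h_0 \in C(\bbr_+)$ there are continuous deterministic functions $\psi : \bbr_+ \to C(\bbr_+)$ and $\nu : \bbr_+ \to V$ such that the equation
\begin{align}\label{SDE-X}
dX_t = \big( \tilde{\beta}(X_t) + \nu(t) \big) dt + \tilde{\sigma}(X_t) dW_t, \quad X_0 = \Pi(h_0 - h_*)
\end{align}
has a unique strong solution on $\bbr_+$, the process $r = \psi + X$ solves (\ref{HJMM}) with the volatility $\sigma(h) = \tilde{\sigma}(\Pi(h - h_*))$, and $Z(\bullet,T)$ is a martingale for every $T > 0$.

\item For $h_0 \in h_* + V$ we may take $\psi \equiv h_*$ and $\nu \equiv 0$.
\end{enumerate}
\end{definition}

By the last property, a regular realization contains a time-homogeneous short rate model with state space $V \cong \bbr^d$, in which $\mathbb{E}[\exp(-\int_t^T r_s(0) ds) \,|\, \mathcal{F}_t]$ is exponential-affine in $X_t$.

\begin{definition}
A function on $\bbr_+$ is \emph{Noetherian} if it is a component of a solution $u \in C^1(\bbr_+;\bbr^m)$ of $u' = P(u)$, for some $m \in \bbn$ and some polynomial mapping $P : \bbr^m \to \bbr^m$.
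\end{definition}

The name is taken from \cite{Gabrielov}. Finitely many such systems can be merged into one. A polynomial in $u$, or a primitive of such a polynomial, can be adjoined as a further component. Hence the Noetherian functions form an algebra which is closed under differentiation and integration.

\begin{proposition}\label{prop-necessary}
Suppose that $V$ generates a minimal arbitrage-free affine model. Let $\lambda = (\lambda_1,\ldots,\lambda_d)$ be a basis of $V$ and set $\Lambda = \int_0^{\bullet} \lambda$. Then $\Lambda' = P(\Lambda)$ for a polynomial mapping $P$ of degree at most two. In particular, every loading is Noetherian.
\end{proposition}

\begin{proof}
We identify $X$ with its coordinate process and write $X = X_0 + B + M$, where $B$ has finite variation and $M$ is a continuous local martingale. The product rule gives
\begin{align*}
- \log Z(t,T) = D(t,T) + X_0 \cdot \Lambda(T) &+ \int_0^t \Lambda(T-s) \cdot dX_s
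\\ &- \int_0^t X_s \cdot \big( \lambda(T-s) - \lambda(0) \big) ds
\end{align*}
with a continuous deterministic function $D$. Being a deterministic semimartingale, $D(\bullet,T)$ has finite variation. As $Z(\bullet,T)$ is a local martingale, It\^o's formula yields
\begin{align*}
\int_0^t X_s \cdot \big( \lambda(T-s) - \lambda(0) \big) ds &= D(t,T) - D(0,T) + \int_0^t \Lambda(T-s) \cdot dB_s
\\ &\quad - \frac{1}{2} \sum_{i,j} \int_0^t (\Lambda_i \Lambda_j)(T-s) \, d \langle M^i,M^j \rangle_s.
\end{align*}
All terms are continuous in $(t,T)$. Therefore this identity holds for all $(t,T)$ simultaneously on a set $\Omega_0$ of full measure.

Fix two points of $\Omega_0$, and let $\Delta$ denote the difference of the corresponding paths. Subtracting the two identities removes $D$. For Lebesgue almost every $t$, the functions $\Delta B^i$, $\Delta \langle M^i,M^j \rangle$ and their total variations are differentiable at $t$. For such $t$ and any $x > 0$, we put $T = t + x$, take the increment over $[t,t+\epsilon]$, divide by $\epsilon$ and let $\epsilon \downarrow 0$. This gives
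\begin{align*}
\Delta X_t \cdot \big( \lambda(x) - \lambda(0) \big) = \Lambda(x) \cdot \frac{d}{dt} \Delta B_t - \frac{1}{2} \sum_{i,j} (\Lambda_i \Lambda_j)(x) \frac{d}{dt} \Delta \langle M^i,M^j \rangle_t.
\end{align*}
So $\Delta X_t \cdot \lambda$ lies in the span of $1$, the $\Lambda_i$ and the $\Lambda_i \Lambda_j$. This span is closed, and hence the conclusion holds for every $t$. By minimality, the vectors $\Delta X_t$ span $\bbr^d$ as $t$ and the two points vary. Thus each $\Lambda_i' = \lambda_i$ is a polynomial of degree at most two in $\Lambda$.
\end{proof}

\section{Stable schemes and regular realizations}\label{sec-schemes}

It is convenient to construct models at the level of primitives. Let $\calc_0$ be the space of all $f \in C^{\infty}(\bbr_+)$ with $f(0) = 0$. For $f \in C^{\infty}(\bbr_+)$ we set
\begin{align*}
f^{\circ} := f - f(0) \in \calc_0.
\end{align*}
For subspaces $A,B \subset C^{\infty}(\bbr_+)$ we write $A^{\circ}$ and $A'$ for the images of $A$ under these operations, and $A \cdot B$ for the span of all products. If $A$ contains the constants, then $A^{\circ} = A \cap \calc_0$. Every finite dimensional space is equipped with some Euclidean norm $|\cdot|$.

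\begin{definition}
Let $N \subset F$ be finite dimensional subspaces of $\calc_0$. A \emph{scheme on $N$ with values in $F$} consists of finitely many smooth mappings $b,\Sigma_1,\ldots,\Sigma_n : N \to F$ and a function $\kappa \in \calc_0$ such that
\begin{align}\label{scheme}
(y')^{\circ} + \frac{1}{2} \sum_{k=1}^n \Sigma_k(y)^2 = b(y) + \kappa \quad \text{for all $y \in N$.}
\end{align}
The squares are pointwise squares of functions. If $N = F$, we speak of a \emph{scheme on $N$}.
\end{definition}

For $\xi \in \bbr_+$, $y \in N$ and $\Phi \in C^2(F)$ we define
\begin{align*}
b^{\xi}(y) &:= b(y) - \sum_{k} \Sigma_k(y)(\xi) \, \Sigma_k(y),
\\ \call^{\xi} \Phi(y) &:= D \Phi(y) b^{\xi}(y) + \frac{1}{2} \sum_{k} D^2 \Phi(y) \big( \Sigma_k(y),\Sigma_k(y) \big).
\end{align*}
We have $b^0 = b$, and $b^{T-t}$ will be the drift at time $t$ under the $T$-forward measure. When $F$ is written as a direct sum, a function on one summand is regarded as a function on $F$.

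\begin{definition}
A \emph{gauge} on a finite dimensional space is a smooth function $\Phi \geq 1$ with compact sublevel sets such that $(|D\Phi| + |D^2 \Phi|)/\Phi$ is bounded.
\end{definition}

\begin{definition}\label{def-stable}
A scheme on $E$ is \emph{stable} if there is a decomposition $E = E_1 \oplus \ldots \oplus E_p$ with the following property. For every $i$ and every $R > 0$ there are a gauge $\Phi$ on $E_i$ and a constant $K$ such that
\begin{align*}
\call^{\xi} \Phi(y) \leq K \Phi(y_i)
\end{align*}
for all $\xi \in [0,R]$ and all $y = y_1 + \ldots + y_p \in E$ with $|y_1|,\ldots,|y_{i-1}| \leq R$. A finite dimensional subspace of $\calc_0$ is \emph{stable} if it carries a stable scheme.
\end{definition}

The space $\{ 0 \}$ is stable. All other stable spaces in this paper are obtained from it by the next lemma.

\begin{lemma}\label{lemma-stack}
Let $E$ be stable, and let $N \subset \calc_0$ be finite dimensional with $N \cap E = \{ 0 \}$. Consider a scheme on $N$ with values in $N \oplus E$. Suppose that for every $R > 0$ there are a gauge $\Phi$ on $N$ and a constant $K$ with $\call^{\xi} \Phi \leq K \Phi$ on $N$ for all $\xi \in [0,R]$. Then $N \oplus E$ is stable.
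\end{lemma}

\begin{proof}
Let $(b,\Sigma,\kappa)$ be the given scheme, and let $(\hat{b},\hat{\Sigma},\hat{\kappa})$ be a stable scheme on $E$ with blocks $E_1,\ldots,E_p$. At $y + z \in N \oplus E$ we take the drift $b(y) + \hat{b}(z)$, the list of all volatilities $\Sigma_k(y)$ and $\hat{\Sigma}_l(z)$, and the function $\kappa + \hat{\kappa}$. Adding the two identities (\ref{scheme}) shows that this is a scheme.

We use the blocks $N,E_1,\ldots,E_p$. The coefficients $\hat{b}^{\xi}$ and $\hat{\Sigma}_l$ take values in $E$, so the estimate for the first block is the hypothesis. For a gauge $\Phi$ on $E_i$, the only new terms in $\call^{\xi} \Phi$ come from $b^{\xi}(y)$ and $\Sigma_k(y)$. These vectors are bounded for $|y| \leq R$ and $\xi \leq R$. Hence the new terms are at most a constant multiple of $\Phi$.
\end{proof}

\begin{lemma}\label{lemma-global}
Consider a stable scheme on $E$, and continuous functions $\xi : [0,T] \to \bbr_+$ and $\nu : [0,T] \to E$. Then, for every starting point, the equation
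\begin{align}\label{SDE-Y}
dY_t = \big( b^{\xi(t)}(Y_t) + \nu(t) \big) dt + \sum_k \Sigma_k(Y_t) dW_t^k
\end{align}
has a unique strong solution on $[0,T]$.
\end{lemma}

\begin{proof}
The coefficients are locally Lipschitz, so there is a unique solution up to an explosion time $\zeta$. We prove by induction on $i$ that the block $Y^i$ is almost surely bounded on $[0,\zeta \wedge T)$.

Let $R \geq \max \xi$, let $\tau_R$ be the first time at which one of $|Y^1|,\ldots,|Y^{i-1}|$ exceeds $R$, and take $\Phi$ from Definition~\ref{def-stable}. Since $\nu$ is bounded and $\Phi$ is a gauge, there is a constant $K'$ such that $e^{-K't} \Phi(Y_t^i)$ is a nonnegative local supermartingale on $[0,\tau_R \wedge \zeta \wedge T)$. By the maximal inequality, $Y^i$ is almost surely bounded on this interval. By the induction hypothesis, this interval equals $[0,\zeta \wedge T)$ for all sufficiently large $R$, almost surely. This completes the induction and excludes explosion.
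\end{proof}

\begin{proposition}\label{prop-realization}
If $E \neq \{ 0 \}$ is stable, then $V = E'$ generates a regular realization.
\end{proposition}

\begin{proof}
\emph{Step 1: Ellipticity.} Let $\Lambda_1,\ldots,\Lambda_d$ be a basis of $E$. We append these functions to a stable scheme as constant volatilities, and add $\frac{1}{2} \sum_i \Lambda_i^2$ to $\kappa$. The scheme remains stable, because the new terms in $\call^{\xi} \Phi$ are at most a constant multiple of $\Phi$ for $\xi \leq R$. Its covariance matrix $a(y)$ with respect to the basis satisfies $a(y) \geq {\rm Id}$. Identity (\ref{scheme}), $b^{\xi}$ and $\call^{\xi}$ depend on the volatilities only through $a$. So we may replace them by the $d$ smooth volatilities $\Sigma_k = \sum_l (a^{1/2})_{kl} \Lambda_l$.

\emph{Step 2: The solution.} Differentiation is an isomorphism from $E$ onto $V$. For $v = y' \in V$ we set $\tilde{\beta}(v) := b(y)'$ and $\tilde{\sigma}_k(v) := \Sigma_k(y)'$, and we put $h_* := -\kappa$. Differentiating (\ref{scheme}) gives
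\begin{align}\label{scheme-diff}
v' + \sum_k \tilde{\sigma}_k(v) \int_0^{\bullet} \tilde{\sigma}_k(v) = \tilde{\beta}(v) + \kappa', \quad v \in V.
\end{align}
Choose $\zeta_1,\ldots,\zeta_d \in C_c^{\infty}((0,\infty))$ with $\int \zeta_i \Lambda_j' = \delta_{ij}$, and let $\Pi h := \sum_i (\int \zeta_i h) \Lambda_i'$. Moving the shift to the test functions shows that $t \mapsto \Pi S_t h$ is smooth for every $h \in C(\bbr_+)$.

Given $h_0$, set $x_0 := \Pi(h_0 + \kappa)$ and $g_0 := h_0 + \kappa - x_0 \in \ker \Pi$. For a continuous function $\nu : \bbr_+ \to V$ we define
\begin{equation}\label{psi}
\begin{aligned}
\psi(t) &:= S_t(h_0 - x_0) + \int_0^t S_{t-s} \big( \kappa' - \nu(s) \big) ds
\\ &\phantom{:}= h_* + S_t g_0 - \int_0^t S_{t-s} \nu(s) \, ds.
\end{aligned}
\end{equation}
The function $\Pi(\psi(t) - h_*)$ vanishes at $t = 0$. Its derivative vanishes identically if and only if
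\begin{align*}
\nu(t) = \frac{d}{dt} \Pi S_t g_0 - \int_0^t k(t-s) \nu(s) \, ds, \quad \text{where } k(t) := \frac{d}{dt} \Pi S_t |_V.
\end{align*}
This linear Volterra equation has a unique continuous solution on $\bbr_+$, which we fix. If $h_0 \in h_* + V$, then $g_0 = 0$, $\nu \equiv 0$ and $\psi \equiv h_*$.

By Lemma~\ref{lemma-global} with $\xi \equiv 0$, equation (\ref{SDE-X}) has a unique global solution $X$. For $r := \psi + X$ we have $\Pi(r_t - h_*) = X_t$, and hence $\sigma(r_t) = \tilde{\sigma}(X_t)$. The product rule and (\ref{scheme-diff}) give
\begin{align*}
X_t(T-t) = x_0(T) &+ \int_0^t \big( \alpha_{\rm HJM}(r_s) - \kappa' + \nu(s) \big)(T-s) \, ds
\\ &+ \int_0^t \sigma(r_s)(T-s) \, dW_s.
\end{align*}
Adding the first line of (\ref{psi}), evaluated at $T-t$, we obtain (\ref{mild}).

\emph{Step 3: The martingale property.} We use the standard link between true martingales and non-explosion; cf.\ \cite{CFY}. Let $Y$ be the primitive of $X$. By (\ref{mild}) and the stochastic Fubini theorem, as in \cite{HJM}, the process $L_t := Z(t,T)/Z(0,T)$ is the stochastic exponential of $-\sum_k \int \Sigma_k(Y_s)(T-s) dW_s^k$. Let $\tau_l$ be the exit time of $Y$ from the ball of radius $l$, and let $\bbp_l$ be the probability measure with density $L_{T \wedge \tau_l}$.

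By Girsanov's theorem, under $\bbp_l$ the process $Y$ solves (\ref{SDE-Y}) up to $T \wedge \tau_l$, with $\xi(t) = T-t$ and with the primitive of $\nu(t)$ in place of $\nu(t)$. The law of this stopped process is unique, and the equation does not explode by Lemma~\ref{lemma-global}. Therefore
\begin{align*}
\mathbb{E}[L_T] \geq \mathbb{E}[L_{T \wedge \tau_l} 1_{\{ \tau_l > T \}}] = \bbp_l(\tau_l > T) \to 1 \quad \text{as $l \to \infty$.}
\end{align*}
So the positive local martingale $L$ is a martingale.
\end{proof}

\section{Extensions of stable spaces}\label{sec-extension}

We now give two ways of enlarging a stable space. Both use the following completion of squares.

\begin{lemma}\label{lemma-square}
Let $\calm,C \subset C^{\infty}(\bbr_+)$ be finite dimensional subspaces which contain the constants and satisfy $\calm' \subset C \cdot \calm$. Let $g_1,\ldots,g_r$ be a basis of $\calm^{\circ}$. Then there are linear mappings $c_0,\ldots,c_r : \calm^{\circ} \to C$ such that for all $y \in \calm^{\circ}$ we have
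\begin{align}\label{square}
(y')^{\circ} + \frac{1}{2} \sum_{l=1}^r \big( g_l - c_l(y)^{\circ} \big)^2 = b_1(y) + \frac{1}{2} \sum_{l=1}^r g_l^2,
\end{align}
where
\begin{align}\label{b-1}
b_1(y) := \sum_{l=1}^r c_l(y)(0) \, g_l + c_0(y)^{\circ} + \frac{1}{2} \sum_{l=1}^r \big( c_l(y)^{\circ} \big)^2 \in \calm^{\circ} + (C \cdot C)^{\circ}.
\end{align}
\end{lemma}

\begin{proof}
Choose the $c_l$ such that $y' = c_0(y) + \sum_l c_l(y) g_l$, first on a basis and then by linearity. Since $g_l(0) = 0$, we have $(y')^{\circ} = c_0(y)^{\circ} + \sum_l c_l(y) g_l$. Expanding the squares gives (\ref{square}).
\end{proof}

The first extension adjoins solutions of linear differential equations whose coefficients are already available.

\begin{proposition}\label{prop-linear}
Let $\calm$ and $C$ be as in Lemma~\ref{lemma-square}, and let $E$ be a stable space containing $(C \cdot C)^{\circ}$. Then $E + \calm^{\circ}$ is stable.
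\end{proposition}

\begin{proof}
Choose $N \subset \calm^{\circ}$ with $N \oplus E = E + \calm^{\circ}$. By (\ref{square}), the drift $b_1$ and the volatilities $\Sigma_l(y) = g_l - c_l(y)^{\circ}$ define a scheme on $N$ with values in $N \oplus E$. The $N$-components of the volatilities are constant, because $C^{\circ} \subset E$. The $N$-component of $b^{\xi}(y)$ is that of $\sum_l (c_l(y)(\xi) - g_l(\xi)) g_l$, which is affine in $y$ with coefficients continuous in $\xi$. So Lemma~\ref{lemma-stack} applies with $\Phi(y) = 1 + |y|^2$.
\end{proof}

The second extension is the core of the paper. It adjoins solutions of nonlinear equations, provided that the powers of a majorant are already available.

\begin{proposition}\label{prop-sphere}
Let $u \in C^{\infty}(\bbr_+;\bbr^m)$, and let $\varphi \in C^{\infty}(\bbr_+)$ be strictly positive. Suppose that $u_1',\ldots,u_m'$ and $\varphi'$ are polynomials of degree at most $s \geq 1$ in $u$. Set $q := \sqrt{\varphi}$, $M := \varphi + |u|^2$ and
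\begin{align*}
\caln_{j,k} := \langle q^a u^{\mu} : a \in \bbz, \ \mu \in \bbn_0^m, \ a \geq -j, \ a + |\mu| \leq k \rangle.
\end{align*}
Let $j \geq 4$ and $k \geq j + 2s + 2$ be integers, and let $E$ be a stable space which contains $(M^l)^{\circ}$ for $l = 1,\ldots,k$. Then there is a stable space $\tilde{E}$ with
\begin{align*}
E + \caln_{j,k}^{\circ} \subset \tilde{E} \subset E + \caln_{j,k+j+2}^{\circ}.
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: The spaces.} Let $\caln := \caln_{j,k}$, and let $\calp_l := \caln_{0,l}$ be the space of polynomials of degree at most $l$ in $(u,q)$. Then $\calp_k \subset \caln$. We also need the space
\begin{align*}
\calr := \langle q^a u^{\mu} : a \in \bbn_0 \setminus \{ 1 \}, \ a + |\mu| \leq k+j+2 \rangle,
\end{align*}
from which the exponent $a = 1$ is excluded, and the strictly positive function $\chi := q^{j+2}$. Let $C$ be spanned by $q^{-2} \varphi'$ and the polynomials of degree at most $s$ in $u$. From
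\begin{align*}
(q^a u^{\mu})' = q^a (u^{\mu})' + \frac{a}{2} q^{a-2} \varphi' u^{\mu}
\end{align*}
and the inequalities for $j$ and $k$ we read off that
\begin{align}\label{inclusions}
\caln' \subset C \cdot \caln, \quad C \cdot C \subset \caln, \quad \calr' \subset \calp_{2k}, \quad \chi \caln \subset \calr, \quad \chi,\chi^2 \in \calr.
\end{align}
For the third inclusion, note that no negative power of $q$ appears since $a \neq 1$, and that $k + j + 2 + s \leq 2k$.

Choose subspaces $N_* \subset \calr^{\circ}$, $N_1 \subset \calp_k^{\circ}$ and $N_0 \subset \caln^{\circ}$ such that
\begin{align*}
E \oplus N_* &= E + \calr^{\circ},
\\ E \oplus N_* \oplus N_1 &= E + \calr^{\circ} + \calp_k^{\circ},
\\ E \oplus N_* \oplus N_1 \oplus N_0 &= E + \calr^{\circ} + \caln^{\circ} =: \tilde{E}.
\end{align*}
Thus elements of $\calr^{\circ}$ have no components in $N_0$ or $N_1$, and elements of $E + \calp_k^{\circ}$ have no component in $N_0$. We shall apply Lemma~\ref{lemma-stack} to $N := N_* \oplus N_1 \oplus N_0$.

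We write the elements of $N$ as $z + y$, where $z \in N_*$ and $y = y^0 + y^1 \in N_0 \oplus N_1$. Let $(n_i)_{i \in I_0}$ and $(n_i)_{i \in I_1}$ be bases of $N_0$ and $N_1$, which together we declare orthonormal, and write $y = \sum_i y_i n_i$. We set
\begin{align*}
\rho := \sqrt{1 + |z|^2}, \qquad \theta^0 := |y^0|^2 y^0, \qquad \theta^1 := |y^1|^2 y^1,
\end{align*}
and denote the coordinates of $\theta^0 + \theta^1$ by $\theta_i$. Finally, let $a_i := 1$ for $i \in I_0$ and $a_i := \rho$ for $i \in I_1$.

\emph{Step 2: Sums of squares.} Let $\bar{u} := (u,q)$, so that $|\bar{u}|^2 = M$. By the multinomial theorem there are constants $\gamma_{\mu} > 0$ with
\begin{align*}
\sum_{1 \leq |\mu| \leq k} \gamma_{\mu} \bar{u}^{2\mu} = \sum_{l=1}^k M^l.
\end{align*}
Let $e$ be the vector of the functions $e_{\mu} := \sqrt{\gamma_{\mu}} \, (\bar{u}^{\mu})^{\circ}$, $1 \leq |\mu| \leq k$. They span $\calp_k^{\circ}$. Expanding their squares and using the hypothesis on $E$, we get
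\begin{align}\label{Gamma}
\Gamma := \sum_{\mu} e_{\mu}^2 \in E + \calp_k^{\circ}.
\end{align}
Since $\calp_{2k} = \calp_k \cdot \calp_k$, every $f \in \calp_{2k}^{\circ}$ can be written as
\begin{align*}
f = \ell(f) + e^{\top} B(f) e,
\end{align*}
where $\ell(f) \in \calp_k^{\circ}$ and the symmetric real matrix $B(f)$ depend linearly on $f$. We apply this to
\begin{align*}
f(z) := (z')^{\circ} + \frac{\rho}{2} \sum_{i \in I_1} n_i^2,
\end{align*}
which lies in $\calp_{2k}^{\circ}$ by (\ref{inclusions}) and has norm $O(\rho)$. Choose a constant $\gamma > 0$ with $\| B(f(z)) \| \leq \gamma \rho / 4$ for all $z$. Then
\begin{align*}
A(z) := \big( \gamma \rho \, {\rm Id} - 2 B(f(z)) \big)^{1/2}
\end{align*}
is smooth in $z$ and of size $O(\sqrt{\rho})$, and
\begin{align}\label{b-3}
f(z) + \frac{1}{2} \sum_{\mu} (A(z) e)_{\mu}^2 = \ell(f(z)) + \frac{\gamma \rho}{2} \Gamma =: b_3(z) \in E + \calp_k^{\circ}.
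\end{align}

\emph{Step 3: The scheme.} We use three groups of volatilities:
\begin{enumerate}
\item[(a)] the functions $g_l - c_l(y)^{\circ}$ from Lemma~\ref{lemma-square}, applied to $\caln$ and $C$;

\item[(b)] the functions $\sqrt{a_i} \, (n_i + \theta_i \chi^{\circ})$ for $i \in I_0 \cup I_1$;

\item[(c)] the components of $A(z) e$.
\end{enumerate}
Half the square of the $i$-th volatility in (b) equals $\frac{1}{2} a_i n_i^2 + b_{2,i}$, where
\begin{align*}
b_{2,i} := - a_i \chi(0) \theta_i n_i + a_i \Big( \theta_i \chi n_i + \frac{1}{2} \theta_i^2 (\chi^{\circ})^2 \Big).
\end{align*}
By (\ref{inclusions}), the bracket lies in $\calr^{\circ}$. For $i \in I_1$ the terms $\frac{1}{2} a_i n_i^2$ are part of $f(z)$, and for $i \in I_0$ they do not depend on the state. Hence (\ref{square}) and (\ref{b-3}) show that (\ref{scheme}) holds at $z + y$ with
\begin{align*}
b := b_1(y) + \sum_i b_{2,i} + b_3(z), \qquad \kappa := \frac{1}{2} \sum_l g_l^2 + \frac{1}{2} \sum_{i \in I_0} n_i^2.
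\end{align*}
By (\ref{inclusions}), the function $b_1(y)$ and the volatilities in (a) lie in $\caln^{\circ}$. So we have a scheme on $N$ with values in $\tilde{E}$.

\emph{Step 4: The estimate.} Fix $R > 0$. All bounds below are uniform in the state and in $\xi \in [0,R]$. Put
\begin{align*}
\Theta := \sum_i a_i \theta_i^2 = |y^0|^6 + \rho |y^1|^6 \geq \tfrac{1}{4} |y|^6.
\end{align*}
Group (a), together with $b_1$, contributes $O(1 + |y|^2)$ to $b^{\xi}$ and to the squared norms of the volatilities. Group (c), together with $b_3$, contributes $O(\rho)$ to both, and it has no component in $N_0$. The index $i$ of group (b) contributes to $b^{\xi}$ the term
\begin{align*}
b_{2,i} - a_i \big( n_i(\xi) + \theta_i \chi^{\circ}(\xi) \big) (n_i + \theta_i \chi^{\circ}).
\end{align*}
This is the sum of
\begin{align*}
- a_i \big( \chi(\xi) \theta_i + n_i(\xi) \big) n_i
\end{align*}
and an element of $\calr^{\circ}$ of size $O(a_i (1 + \theta_i^2))$. The corresponding volatility is the sum of $\sqrt{a_i} \, n_i$ and an element of $\calr^{\circ}$ of size $O(\sqrt{a_i} \, |\theta_i|)$. Sorting by components, we obtain:
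\begin{align*}
\begin{array}{c|c|c}
\text{component} & b^{\xi} & \text{squared volatilities}
\\ \hline N_0 & -\chi(\xi) \theta^0 + O(1 + |y|^2) & O(1 + |y|^2)
\\ N_1 & -\rho \chi(\xi) \theta^1 + O(\rho + |y|^2) & O(\rho + |y|^2)
\\ N_* & O(\rho + \Theta) & O(\rho + \Theta)
\end{array}
\end{align*}

Let $G := \frac{1}{4} (|y^0|^4 + |y^1|^4)$. Its gradient is $\theta^0 + \theta^1$, and its Hessian is block diagonal with blocks of size $O(|y^0|^2)$ and $O(|y^1|^2)$. With $\chi_* := \min_{[0,R]} \chi > 0$, the first two rows and Young's inequality give
\begin{align*}
\call^{\xi} G \leq - \chi_* \Theta + K_1 \big( \rho + \rho |y^1|^3 + |y|^5 \big) \leq - \frac{\chi_*}{2} \Theta + K_2 \rho.
\end{align*}
The first and second derivatives of $\rho$ are bounded, so the third row gives
\begin{align*}
\call^{\xi} \rho \leq K_3 (\rho + \Theta)
\end{align*}
with some $K_3 > 0$. The function $\Phi := \rho + (2 K_3/\chi_*) G$ is a gauge on $N$. In $\call^{\xi} \Phi$ the two terms containing $\Theta$ cancel, and therefore $\call^{\xi} \Phi \leq K \rho \leq K \Phi$. By Lemma~\ref{lemma-stack}, the space $\tilde{E}$ is stable.
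\end{proof}

\section{Characterization and universality of the loadings}\label{sec-main}

The two extensions, combined with the majorant from Appendix~\ref{app-majorant}, reach every Noetherian function. We keep track of the dimension.

\begin{proposition}\label{prop-all}
For all $m,s \in \bbn$ there is a number $d(m,s)$ with the following property. Let $E$ be stable, and let $u : \bbr_+ \to \bbr^m$ solve a polynomial system of degree at most $s$. Then $E$ and $u_1^{\circ},\ldots,u_m^{\circ}$ are contained in a stable space of dimension at most $\dim E + d(m,s)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma-majorant} to $F = |u|$, and let $\gamma_1$, $\gamma_2$, $\varphi_0$ and $J$ be as in that lemma. With $t = 1 + x$ we define $v : \bbr_+ \to \bbr^8$ by
\begin{align*}
v := \big( \sin \pi t, \cos \pi t, \sin \pi \gamma_1 t, \cos \pi \gamma_1 t, \sin \pi \gamma_2 t, \cos \pi \gamma_2 t, 1/\varphi_0, J \big).
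\end{align*}
Then $\varphi_0 = v_1^2 + v_3^2 v_5^2$ and $|u| \leq |v|$. Let $C$ be the space of polynomials of degree at most $6$ in $v_1,\ldots,v_7$. As $v_7' = -\varphi_0' v_7^2$ and $v_8' = v_7$, all derivatives $v_i'$ lie in $C$. We set $s_1 := \max(s,6) + 1$ and $k_1 := 2 s_1 + 6$.

\emph{Step 1.} The vector $\hat{u} := (v_1,\ldots,v_6,v_2,v_4,v_3 v_6)$ satisfies $\varphi_0 + |\hat{u}|^2 = 5$. The derivatives of its components and of $\varphi_0$ are polynomials of degree at most $4$ in $\hat{u}$. We apply Proposition~\ref{prop-sphere} to $\hat{u}$ and $\varphi_0$ with $j = 24$ and $k = 34$. Its hypothesis on $E$ is void, since $M$ is constant. We have $v_7 = q^{-2}$, and hence $C \cdot C \subset \caln_{24,34}$. So we obtain a stable space $E_1 \supset E + (C \cdot C)^{\circ}$.

\emph{Step 2.} Let $\calm$ be the space of polynomials of degree at most $2 k_1$ in $v$. Then $\calm' \subset C \cdot \calm$, and $E_2 := E_1 + \calm^{\circ}$ is stable by Proposition~\ref{prop-linear}.

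\emph{Step 3.} Consider the vector $(u,v)$ and the function $\varphi := 1 + |v|^2 - |u|^2 \geq 1$. Their derivatives are polynomials of degree at most $s_1$ in $(u,v)$. Moreover, $M = \varphi + |u|^2 + |v|^2 = 1 + 2|v|^2$, so that $(M^l)^{\circ} \in E_2$ for $l \leq k_1$. Proposition~\ref{prop-sphere} with $j = 4$ and $k = k_1$ yields a stable space containing $E_2$ and all $u_i^{\circ}$.

In each step, the increase of the dimension is bounded by a number of monomials which depends only on $m$ and $s$.
\end{proof}

\begin{theorem}\label{thm-main}
For $\lambda_1,\ldots,\lambda_k \in C(\bbr_+)$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] Each $\lambda_i$ is a loading.

\item[(ii)] Each $\lambda_i$ is Noetherian.

\item[(iii)] There is a space which contains $\lambda_1,\ldots,\lambda_k$ and generates a regular realization.
\end{enumerate}
\end{theorem}

\begin{proof}
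(i) $\Rightarrow$ (ii): See Proposition~\ref{prop-necessary}.

\noindent (ii) $\Rightarrow$ (iii): The primitives $\int_0^{\bullet} \lambda_i$ and the function $x \mapsto x$ are components of a solution of a single polynomial system. By Proposition~\ref{prop-all}, applied to $E = \{ 0 \}$, they lie in a stable space. Now use Proposition~\ref{prop-realization}.

\noindent (iii) $\Rightarrow$ (i): A regular realization is an arbitrage-free affine model. It is minimal, because $\eta(X)$ has strictly increasing quadratic variation for every $\eta \neq 0$.
\end{proof}

\begin{remark}
As in Step 1 of the proof of Proposition~\ref{prop-realization}, we may append the primitive of any $\lambda \in V$ as a constant volatility. Hence every Noetherian function is the deterministic volatility of one Wiener process in an HJMM equation with a finite dimensional realization. If this is the only Wiener process, then $\lambda$ has to be quasi-exponential \cite{Bj-Go, Bj-Sv}.
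\end{remark}

Since $d(m,s)$ does not depend on the solution $u$, universal differential equations give universal term structure models.

\begin{theorem}\label{thm-universal}
There is a constant $d_0 \in \bbn$ with the following property. For all $k \in \bbn$, all $f_1,\ldots,f_k \in C(\bbr_+)$ and every continuous $\epsilon : \bbr_+ \to (0,\infty)$, there is a space $V$ of dimension at most $k d_0$ which generates a regular realization and contains functions $\lambda_1,\ldots,\lambda_k$ with
\begin{align*}
|\lambda_i(x) - f_i(x)| \leq \epsilon(x) \quad \text{for all $x \in \bbr_+$ and $i = 1,\ldots,k$.}
\end{align*}
\end{theorem}

\begin{proof}
Bournez and Pouly \cite{BP} constructed a polynomial vector field $P$ on some $\bbr^m$ such that, for all continuous $f : \bbr \to \bbr$ and $\epsilon : \bbr \to (0,\infty)$, the system $u' = P(u)$ has a solution on $\bbr$ with $|u_1 - f| \leq \epsilon$ everywhere. Extend $f_i$ and $\epsilon$ to $\bbr$, choose such a solution for each $f_i$, and let $\lambda_i$ be its first component. Adjoining the primitive of $\lambda_i$ and the function $x \mapsto x$ gives a system of dimension $m+2$ and degree $\deg P$. We apply Proposition~\ref{prop-all} $k$ times, starting from $\{ 0 \}$, and then Proposition~\ref{prop-realization}. The claim follows with $d_0 = d(m+2,\deg P)$.
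\end{proof}

\begin{remark}
We have made no attempt to keep $d_0$ small. Theorem~\ref{thm-universal} concerns loadings and not laws, and the auxiliary factors need not be small. Moreover, the interest rates in our models are not constrained to be nonnegative. We do not know which loadings remain under this constraint.
\end{remark}

\section{Realizations in Hilbert spaces of forward curves}\label{sec-Hilbert}

The auxiliary loadings used in Proposition~\ref{prop-all} oscillate and may grow very fast. For the usual spaces of forward curves they are not needed. Let $w : \bbr_+ \to [1,\infty)$ be a nondecreasing $C^1$-function with $w^{-1/3}$ integrable. As in \cite{fillnm, Tappe}, let $H$ be the Hilbert space of absolutely continuous functions with
\begin{align*}
\| h \|_H^2 = |h(0)|^2 + \int_0^{\infty} |h'(x)|^2 w(x) \, dx < \infty.
\end{align*}
The shifts form a $C_0$-semigroup on $H$, whose generator has the domain $\cald(d/dx) = \{ h \in H : h' \in H \}$. We denote by $H^0$ the subspace of curves vanishing at infinity, in which HJM volatilities take their values.

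\begin{lemma}\label{lemma-H}
Let $u \in C^{\infty}(\bbr_+;\bbr^m)$ satisfy $u_1',\ldots,u_m' \in H^0$. Then $u$ is bounded, and $F(u)' \in H^0$ for every function $F$ which is smooth near the closure of $u(\bbr_+)$.
\end{lemma}

\begin{proof}
For $h \in H^0$ the Cauchy-Schwarz inequality gives
\begin{align*}
|h(x)|^2 \leq \| h \|_H^2 \int_x^{\infty} w^{-1} \leq \| h \|_H^2 \, w(x)^{-2/3} \int_0^{\infty} w^{-1/3}.
\end{align*}
So $h$ and $h^4 w$ are integrable. In particular, $u$ is bounded. The chain rule shows that $F(u)'$ vanishes at infinity and that $|F(u)''|^2 w \leq K (|u'|^4 + |u''|^2) w$, which is integrable.
\end{proof}

\begin{theorem}\label{thm-Hilbert}
For $\lambda \in H^0 \setminus \{ 0 \}$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\lambda$ lies in a subspace of $H^0$ which generates a minimal arbitrage-free affine model.

\item[(ii)] We have $\lambda = u_1'$ for a solution $u : \bbr_+ \to \bbr^m$ of a polynomial system with $u_1',\ldots,u_m' \in H^0$.

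\item[(iii)] $\lambda$ lies in a subspace $V \subset H^0 \cap \cald(d/dx)$ which generates a regular realization, such that $\sigma$ and $\alpha_{\rm HJM}$ are smooth on $H$ and (\ref{HJMM}) has an affine realization generated by $V$ with initial curves $\cald(d/dx)$ in the sense of \cite[Def.~3.1]{Tappe}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Apply Proposition~\ref{prop-necessary} to a basis beginning with $\lambda$.

\noindent (ii) $\Rightarrow$ (iii): By Lemma~\ref{lemma-H} the constant $M := 1 + \sup |u|^2$ is finite. We apply Proposition~\ref{prop-sphere} to $\varphi := M - |u|^2 \geq 1$ and the stable space $\{ 0 \}$. This gives a stable space $E$ which contains $u_1^{\circ}$ and lies in the algebra $\mathcal{B} := \bbr[u,q,q^{-1}]$. The algebra $\mathcal{B}$ is closed under differentiation, and $\mathcal{B}' \subset H^0$ by Lemma~\ref{lemma-H}. Hence $\mathcal{B}' \subset H^0 \cap \cald(d/dx)$.

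Consider the regular realization generated by $V = E'$ from Proposition~\ref{prop-realization}. Identity (\ref{scheme}) at $y = 0$ shows that $\kappa \in \mathcal{B}$. Therefore $V$, $\kappa'$ and the finite dimensional space $(E \cdot E)'$, in which $\alpha_{\rm HJM}$ takes its values, are contained in $\cald(d/dx)$. Since $\Pi$ is continuous on $H$, the mappings $\sigma$ and $\alpha_{\rm HJM}$ are smooth on $H$.

Let $h_0 \in \cald(d/dx)$. In the first line of (\ref{psi}), the function $\kappa' - \nu(s)$ is continuous in the graph norm. So $\psi \in C^1(\bbr_+;H)$ has values in $\cald(d/dx)$ and satisfies $\frac{d}{dt} \psi = \psi' + \kappa' - \nu$. By (\ref{scheme-diff}), $\psi + X$ is a strong solution of (\ref{HJMM}) in $H$. The same is true if $X$ is started at any time from any point of $V$. Thus the leaves $\psi(t) + V$ form an invariant foliation through $h_0$.

\noindent (iii) $\Rightarrow$ (i): This follows as in Theorem~\ref{thm-main}.
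\end{proof}

In contrast to \cite[Assumption~6.1]{Tappe}, the covariance in (iii) is in general only locally Lipschitz.

\section{Examples and comparison with affine state processes}\label{sec-examples}

We start with a model in which no auxiliary factor is needed.

\begin{example}
The functions $\Lambda_1(x) = x/(1+x^2)$ and $\Lambda_2(x) = x^2/(1+x^2)$ satisfy
\begin{align*}
\Lambda_1' = (1 - \Lambda_2)^2 - \Lambda_1^2, \quad \Lambda_2' = 2 \Lambda_1 (1 - \Lambda_2), \quad \Lambda_1^2 + \Lambda_2^2 = \Lambda_2.
\end{align*}
For $y \in \bbr^2$ put $\rho(y) = 1 + \sqrt{1 + |y|^2}$, and let $X$ be the diffusion on $\bbr^2$ with drift and covariance
\begin{align*}
b(y) = \begin{pmatrix} 2 y_2 \\ \rho(y) - 2 y_1 \end{pmatrix}, \qquad a(y) = 2 \begin{pmatrix} \rho(y) + y_1 & y_2 \\ y_2 & \rho(y) - y_1 \end{pmatrix} \geq 2 \, {\rm Id}.
\end{align*}
Then (\ref{scheme}) holds with $\kappa = 0$. The scheme is stable with the gauge $1 + |y|^2$, since $a$ and $b$ grow linearly. The short rate is $X^1$, and with $x = T-t$ we obtain
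\begin{align*}
\mathbb{E} \bigg[ \exp \bigg( -\int_t^T X_s^1 \, ds \bigg) \,\bigg|\, \mathcal{F}_t \bigg] = \exp \bigg( - \frac{x X_t^1 + x^2 X_t^2}{1 + x^2} \bigg).
\end{align*}
Neither $a$ nor $b$ is affine. The relation $\Lambda_1^2 + \Lambda_2^2 = \Lambda_2$ is of the kind that the hypotheses of \cite[Prop.~4.7]{Tappe} exclude.
\end{example}

\begin{example}
By Theorem~\ref{thm-main}, the following functions are loadings: rational functions without poles on $\bbr_+$, the shifted fractional kernels $(\delta + x)^{\gamma}$ with $\delta > 0$ and $\gamma \in \bbr$, the Gaussian $e^{-x^2}$, the Jacobi elliptic functions, and the coordinates of any solution of the Lorenz system. On the other hand, Noetherian functions are analytic and satisfy an algebraic differential equation. So $\sqrt{x}$ and splines with a genuine knot are not loadings. By H\"older's theorem on the Gamma function, neither is $1/\Gamma(1+x)$.
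\end{example}

It remains to show that the new loadings are not just those of affine processes in a higher dimension. The primitives of the loadings of an affine diffusion on $\bbr_+^m \times \bbr^{d-m}$ have the following structure, whether or not they are linearly independent; see \cite[Chap.~10]{Filipovic}. The functions $\Lambda_{m+1},\ldots,\Lambda_d$ are entire, and
\begin{align}\label{Riccati}
\Lambda_i' = - a_i \Lambda_i^2 + \sum_{l=1}^m p_{il} \Lambda_l + p_{i0}, \quad \Lambda_i(0) = 0, \quad i = 1,\ldots,m,
\end{align}
with constants $a_i$ and entire functions $p_{il}$. In complex time, such systems cannot produce singularities stronger than a simple pole. We need the following case of this principle.

\begin{proposition}\label{prop-pole}
Let $\Lambda_1,\ldots,\Lambda_d$ be as just described, and let $p > 2$. Then $(1+x)^{-p}$ is not a linear combination of $\Lambda_1',\ldots,\Lambda_d'$.
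\end{proposition}

\begin{proof}
We may assume $m \geq 1$. Write $u = (\Lambda_1,\ldots,\Lambda_m)$, and let $|\cdot|$ be the maximum norm on $\mathbb{C}^m$. We continue $u$ analytically from $0$ towards $-1$, along a polygon in the disc $|z+1| \leq 1$. Set $\varsigma := \sin(\pi/(4m))$, and choose $L \geq 1$ with $\varsigma L |a_i| \geq 1$ whenever $a_i \neq 0$.

Suppose that we have reached a point $z$ with $|u(z)| \leq K$ and $|z+1| \geq 2L/K$. Consider $m+1$ unit directions $\omega$, equally spaced between the angles $-\pi/4$ and $\pi/4$ around the direction from $z$ to $-1$. For each $i$, at most one of them makes $\eta_i := a_i \omega u_i(z)/K$ a nonzero number at an angle less than $\pi/(4m)$ from the negative real axis. So we can choose $\omega$ such that
\begin{align}\label{angle}
|1 + t \eta_i| \geq \varsigma \max(1, t |\eta_i|) \quad \text{for all $t \geq 0$ and all $i$.}
\end{align}
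The segment from $z$ to $\tilde{z} := z + L \omega/K$ stays in the disc and avoids $-1$, and the law of cosines gives $|\tilde{z} + 1| \leq |z+1| - L/(2K)$.

By (\ref{Riccati}), for $K \geq 1$ the function $v(t) := u(z + t \omega/K)/K$ satisfies
\begin{align*}
\frac{d}{dt} v_i = - a_i \omega v_i^2 + O \big( (1 + |v|)/K \big).
\end{align*}
Without the error term, the solution is $\bar{v}_i(t) = v_i(0)/(1 + t \eta_i)$. By (\ref{angle}) and the choice of $L$, we have $|\bar{v}(t)| \leq 1/\varsigma$ for $t \geq 0$ and $|\bar{v}(L)| \leq 1$. Gronwall's inequality provides constants $K_*,c > 0$, depending only on the system, such that for $K \geq K_*$ the solution $v$ exists on $[0,L]$ and $|v - \bar{v}| \leq c/K$. Hence $|u(\tilde{z})| \leq K + c$.

We start at $z_0 = 0$ with some $K_0 \geq K_*$, and iterate with $K_n = K_0 + nc$. Since $\sum_n 1/K_n = \infty$, we arrive at a point $z_n$ with
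\begin{align*}
0 < |z_n + 1| < 2L/K_n \quad \text{and} \quad |u(z_n)| \leq K_n.
\end{align*}
If the assertion were false, then $(1+x)^{1-p}$ would be the sum of an entire function and a linear combination of the $u_i$. This relation persists along the polygon. It gives $(K_n/(2L))^{p-1} \leq c'(1 + K_n)$ with $c'$ independent of $K_0$. As $p - 1 > 1$ and $K_n \geq K_0$, this is impossible for large $K_0$.
\end{proof}

The value $p = 2$ has to be excluded, since $\Lambda(x) = -x/(1+x)$ solves $\Lambda' = -(1+\Lambda)^2$.

\begin{theorem}\label{thm-power}
Let $w(x) = (1+x)^4$, let $p > 2$, and let $\lambda(x) = (1+x)^{-p}$. Then the following statements are true:
\begin{enumerate}
\item The function $\lambda$ satisfies the equivalent conditions of Theorem~\ref{thm-Hilbert}.

\item Suppose that an HJMM equation satisfying \cite[Assumption~6.1]{Tappe} has an affine realization generated by $\frc \oplus U$ with affine and admissible state processes, in the sense of \cite[Def.~3.3]{Tappe}. Here $\frc$ is a cone spanned by finitely many linearly independent curves, and $U$ is a finite dimensional subspace. Then $\lambda \notin \langle \frc \rangle \oplus U$.
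\end{enumerate}
\end{theorem}

\begin{proof}
(1): The functions $u_1 = (1+x)^{1-p}/(1-p)$ and $u_2 = (1+x)^{-1}$ satisfy $u_1' = (1-p) u_1 u_2 = \lambda$ and $u_2' = -u_2^2$. Both derivatives lie in $H^0$.

(2): Let $\lambda_1,\ldots,\lambda_m$ be a basis of $\frc$, let $\lambda_{m+1},\ldots,\lambda_d$ be a basis of $U$, and let $\Lambda$ be the vector of their primitives. By \cite[Thm.~4.5, Rem.~3.7 and Prop.~A.20]{Tappe} we have $U' \subset U$, and for each $i \leq m$ there is a symmetric matrix $T_i$ with
\begin{align*}
\lambda_i' + \tfrac{1}{2} (\Lambda^{\top} T_i \Lambda)' \in \langle \lambda_1,\ldots,\lambda_d \rangle,
\end{align*}
whose rows and columns with index in $\{ 1,\ldots,m \} \setminus \{ i \}$ vanish. So $\Lambda_{m+1},\ldots,\Lambda_d$ are entire, and integration gives a system of the form (\ref{Riccati}). Now Proposition~\ref{prop-pole} applies.
\end{proof}

\begin{appendix}

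\section{A universal majorant}\label{app-majorant}

This appendix supplies the majorant used in Proposition~\ref{prop-all}. It has been known since \cite{BBV} that very well approximable numbers lead to solutions of algebraic differential equations with arbitrarily high peaks. Integrated and refined versions appear in \cite{Bank, BP}. We need the following explicit form, in which two numbers take turns.

\begin{lemma}\label{lemma-majorant}
For every continuous $F : \bbr_+ \to \bbr$ there are $\gamma_1,\gamma_2 \in (0,1)$ and $J_0 \in \bbr$ such that the function
\begin{align*}
\varphi_0(x) := \sin^2(\pi t) + \sin^2(\pi \gamma_1 t) \sin^2(\pi \gamma_2 t), \quad t = 1 + x,
\end{align*}
is strictly positive on $\bbr_+$, and $J := J_0 + \int_0^{\bullet} \varphi_0^{-1}$ satisfies $J \geq F$ on $\bbr_+$.
\end{lemma}

\begin{proof}
We may assume that $F$ is nondecreasing and $F \geq 1$. Choose recursively powers of two $2 \leq N_1 < N_2 < \ldots$ with $N_{n+1}/N_n \to \infty$ and
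\begin{align*}
N_{n+2} \geq 100 \, N_n F(N_{n+1}).
\end{align*}
Let $\gamma_1$ be the sum of $1/N_n$ over odd $n$, and let $\gamma_2$ be the sum over even $n$. Their binary expansions are not eventually periodic, so both numbers are irrational. Hence the two summands of $\varphi_0$ have no common zero with $t \geq 1$.

Fix $n$, and let $\gamma$ be the one of the two numbers whose series contains $1/N_n$. The distance of $N_n \gamma$ from $\bbz$ is at most $\delta_n := 2 N_n/N_{n+2} \leq 1$. For $t \in [N_n,N_n + \delta_n]$ we get $|\sin \pi t| \leq \pi \delta_n$ and $|\sin \pi \gamma t| \leq 2 \pi \delta_n$, and therefore $\varphi_0(t-1) \leq 50 \delta_n^2$. Consequently, for $x \in [N_n,N_{n+1}]$ we have
\begin{align*}
\int_0^x \varphi_0^{-1} \geq \frac{1}{50 \delta_n} = \frac{N_{n+2}}{100 N_n} \geq F(N_{n+1}) \geq F(x).
\end{align*}
The choice $J_0 := F(N_1)$ covers the remaining interval $[0,N_1]$.
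\end{proof}

\end{appendix}

\end{document}
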